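\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Clash-free permutations, and multiple packings of rectangles in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation of $\Z_n$ is \emph{$(s,k,r)$-clash-free} if, among any $s$ consecutive residues, at most $r$ are mapped into any given set of $k$ consecutive residues. Such a permutation gives an $r$-fold packing of $s\times k$ rectangles in the $n\times n$ torus. For $r<k<n$, the largest possible $s$ is known to be either $\lfloor(rn-1)/k\rfloor$ or one less. Blackburn and Etzion decided between these values when $r=1$.

We extend their theorem to general $r$. We give three arithmetic conditions, each of which forces the larger value; one has no counterpart when $r=1$. We prove that the smaller value occurs otherwise, throughout an explicit range of parameters, and also whenever the rectangles are large in terms of $r$ and the spare capacity in a row. The explicit range contains the case $r=1$, the case $r=2$ with $n$ even or $k$ odd, and the covering version of the problem. We also show that the resulting criterion does not hold for all parameters.
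\end{abstract}

\section{Introduction}

Let $n$, $s$, $k$ and $r$ be positive integers with $s,k\le n$. Given a permutation $\pi$ of $\Z_n$, we call the cells $(x,\pi(x))$ of the torus $\Z_n^2$ \emph{dots}. A \emph{window} is a block of $s$ consecutive columns by $k$ consecutive rows. We say that $\pi$ is \emph{$(s,k,r)$-clash-free} if every window contains at most $r$ dots. Equivalently, the $s\times k$ rectangles with lower left corners at the dots cover no cell more than $r$ times. Note that $\pi$ is $(s,k,r)$-clash-free exactly when $\pi^{-1}$ is $(k,s,r)$-clash-free.

We write $\sigma(n,k,r)$ for the largest $s\le n$ for which an $(s,k,r)$-clash-free permutation of $\Z_n$ exists. The problem is trivial unless $r<k<n$, and in that range
\begin{equation}\label{eq:two}
\lfloor (rn-1)/k\rfloor-1\le\sigma(n,k,r)\le\lfloor (rn-1)/k\rfloor .
\end{equation}
Mammoliti and Simpson~\cite{MS} introduced the problem, proved the upper bound and conjectured the lower bound. Blackburn~\cite{B} proved their conjecture, and asked for the exact value of $\sigma(n,k,r)$. Both papers show that the upper bound is attained in various special cases. Blackburn and Etzion~\cite{BE} then settled the case $r=1$: with $s=\lfloor(n-1)/k\rfloor$, the upper bound is attained if and only if $n-sk\ge\min\{s,k\}$ or $\gcd(n,s)\gcd(n,k)$ divides $n$. We know of no comparable result for $r\ge2$.

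Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $1\le r<k<n$. Put $s=\lfloor(rn-1)/k\rfloor$ and $e=rn-sk$, so that $1\le e\le k$. Put $d_s=\gcd(n,s)$ and $d_k=\gcd(n,k)$. Call $(n,k,r)$ \emph{good} if
\[
e\ge\min\{s,k,n-s,n-k\},\quad\text{or}\quad d_sd_k\mid n,\quad\text{or}\quad\gcd(r,n,s,k)>1 .
\]
\begin{enumerate}
\item[(i)] If $(n,k,r)$ is good, then $\sigma(n,k,r)=s$.
\item[(ii)] Suppose that $(jn\bmod k)>e$ for all $j$ with $0<j<r$, or that $(jn\bmod s)>e$ for all such $j$. If $(n,k,r)$ is not good, then $\sigma(n,k,r)=s-1$.
\item[(iii)] There is a constant $C(r,e)$ such that, if $\min\{s,k\}\ge C(r,e)$ and $(n,k,r)$ is not good, then $\sigma(n,k,r)=s-1$.
\item[(iv)] Infinitely many triples that are not good have $\sigma(n,k,r)=s$.
\end{enumerate}
\end{theorem}

When $r=1$ the hypothesis in (ii) is empty, and we recover the theorem of Blackburn and Etzion. The condition $\gcd(r,n,s,k)>1$ is a new feature. For example, it gives $\sigma(76,12,2)=12$, although here $e=8$ and $d_sd_k=16$ divides neither $n$ nor $rn$. The next corollary lists some families in which (i) and (ii) give a complete answer.

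\begin{corollary}\label{cor:families}
In each of the following cases, $\sigma(n,k,r)=s$ if $(n,k,r)$ is good, and $\sigma(n,k,r)=s-1$ otherwise:
\begin{enumerate}
\item[(a)] $\gcd(r,s)=1$ and $(r-1)e<k$, or $\gcd(r,k)=1$ and $(r-1)e<s$;
\item[(b)] $\gcd(r,k)=1$ and $n\ge k^2$;
\item[(c)] $r=2$, unless $n$ is odd and both $s$ and $k$ are even;
\item[(d)] $r=k-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that the triple is not good, and we check the hypothesis in (ii). Suppose that $jn=mk+z$ with $0<j<r$ and $0\le z\le e$. Then $je-rz=(rm-js)k$. The left side has absolute value at most $(r-1)e$, and the right side is non-zero if $\gcd(r,s)=1$. This argument and its mirror image prove (a). In case (b) we have $s\ge rk-1>(r-1)e$, so (a) applies. In case (c), one of $s$ and $k$ is odd because the triple is not good, and (a) applies again.

In case (d), suppose that $jn=ms+z$ with $0<j<r$ and $0\le z\le e$. Then $0<m<k$ and $z\equiv m(n-s)\pmod n$. But $k(n-s)=n+e$ and $e<n-s$, so $e<m(n-s)<n$. This is a contradiction.
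\end{proof}

A permutation is $(s,k,k-1)$-clash-free exactly when the $(n-s)\times k$ rectangles at its dots cover the torus. So case (d) solves the covering version of the problem in~\cite{BE}.

Theorem~\ref{thm:main} does not answer Blackburn's question in all cases. Part (iv) shows that the obvious candidate for a full answer is false, and we do not know whether that candidate is correct for $r=2$. The constant in (iii) comes from a compactness argument, and we give no bound on it.

By~\eqref{eq:two}, our task is to decide whether an $(s,k,r)$-clash-free permutation exists. In Section~\ref{sec:structure} we study the structure of such a permutation and prove (ii). Section~\ref{sec:construction} contains three constructions, which prove (i) and (iv). In Section~\ref{sec:more} we take the structure theory further, and prove (iii).

\section{The structure of extremal multiple packings}\label{sec:structure}

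In this section $n$, $s$, $k$ and $r$ are positive integers such that $e=rn-sk$ satisfies
\begin{equation}\label{eq:small}
0<e<\min\{s,k,n-s,n-k\},
\end{equation}
and $\pi$ is an $(s,k,r)$-clash-free permutation of $\Z_n$. We unroll the torus, so the set of dots becomes $P=\{(x,y)\in\Z^2:y\equiv\pi(x)\bmod n\}$. The spare capacity at a cell $z\in\Z^2$ is
\[
f(z)=r-\big|\{p\in P: z\in p+[0,s)\times[0,k)\}\big|\ge0 .
\]
The sum of $f$ over any $n$ consecutive cells of a row or column is $e$.

\begin{lemma}\label{lem:neighbours}
For each dot $p=(x,y)$ there are unique dots
\[
Hp=(x+s,\,y-b(p))\quad\text{and}\quad Vp=(x+a(p),\,y+k)
\]
with $|a(p)|,|b(p)|\le e$. The maps $H$ and $V$ are permutations of $P$ that commute with translation by $n\Z^2$.
\end{lemma}

\begin{proof}
Consider the arcs $J=\pi(x)+[0,k)$ and $J'=\pi(x+s)+[0,k)$ of $\Z_n$. We have $f(x+s,\cdot)-f(x+s-1,\cdot)=1_J-1_{J'}$, so $f(x+s,\cdot)$ is positive on $J\setminus J'$. Hence $|J\setminus J'|\le e$. But $|J\setminus J'|=\min\{\delta,k,n-k\}$, where $\delta$ is the cyclic distance between $\pi(x)$ and $\pi(x+s)$. So $\delta\le e$ by~\eqref{eq:small}, and $Hp$ exists. It is unique because $2e<n$. The same argument applies to $V$, and the last statement is then clear.
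\end{proof}

When $r=1$, the orbits of $H$ and $V$ are the warp and weft threads of Blackburn and Etzion~\cite{BE}, whose proof rests on the way each weft thread runs through the warp threads. When $r>1$ rectangles overlap, and warp threads may cross one another. The following definition records what is needed to rescue the argument. A \emph{labelling} is a map $\lambda:P\to\Z$ such that, for some integer $w$ and all $p\in P$,
\begin{align*}
\lambda(Hp)&=\lambda(p), & \lambda(p+(n,0))&=\lambda(p)+w,\\
\lambda(Vp)&=\lambda(p)+r, & \lambda(p+(0,n))&=\lambda(p)+s .
\end{align*}

\begin{lemma}\label{lem:label}
If there is a labelling and $\gcd(r,n,s,k)=1$, then $d_sd_k$ divides $n$.
\end{lemma}

\begin{proof}
The first coordinates of $p$ and $H^{n/d_s}p$ agree modulo $n$, so $H^{n/d_s}p=p+(ns/d_s,\,jn)$ for some integer $j$. Comparing labels gives $ws/d_s+js=0$, so $d_s$ divides $w$. Thus $\lambda\bmod d_s$ is invariant under $n\Z^2$. Similarly $V^{n/d_k}p\in p+n\Z^2$, and so $d_s$ divides $rn/d_k$. That is, $d_sd_k$ divides $rn$. A prime factor of $r$ divides at most one of $d_s$ and $d_k$, so its full power in $d_sd_k$ divides $n$. The lemma follows.
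\end{proof}

Call a non-decreasing integer sequence $(y_i)_{i\in\Z}$ \emph{admissible} if $y_{i+s}=y_i+n$ and $y_{i+r}\ge y_i+k$ for all $i$. Given the first condition, the second says that the arcs $y_i+[0,k)$ with $0\le i<s$ cover each element of $\Z_n$ at most $r$ times. A \emph{strip} is a set of $s$ consecutive columns. The heights of the dots in a strip, listed in order, form an admissible sequence.

\begin{lemma}\label{lem:admissible}
Suppose that $(jn\bmod k)>e$ for $0<j<r$. Then $\gcd(r,s)=1$. Moreover, every admissible sequence is strictly increasing, and satisfies $y_{i'}=y_i+k$ only if $i'=i+r$.
\end{lemma}

\begin{proof}
If $mk+z=jn$ with $0<m<s$ and $0\le z\le e$, then $0<j<r$ and $z=jn\bmod k$. Our hypothesis therefore gives
\begin{equation}\label{eq:nosplit}
mk+z\not\equiv0\pmod n\quad\text{for }0<m<s\text{ and }0\le z\le e .
\end{equation}
If $r$ and $s$ had a common factor $h>1$, then $m=s/h$ and $z=e/h$ would contradict~\eqref{eq:nosplit}. So $\gcd(r,s)=1$.

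Let $(y_i)$ be admissible. The $s$ non-negative integers $y_{i+mr}-y_{i+(m-1)r}-k$, for $1\le m\le s$, have sum $rn-sk=e$. Hence
\begin{equation}\label{eq:chain}
0\le y_{i+mr}-y_i-mk\le e\quad\text{for }0\le m\le s .
\end{equation}
Suppose that $y_{i+1}=y_i$. Choose $m$ with $0<m<s$ and $mr\equiv1\pmod s$. Then $y_{i+mr}\equiv y_i\pmod n$, and~\eqref{eq:chain} contradicts~\eqref{eq:nosplit}.

Now suppose that $y_{i'}=y_i+k$. Choose $m$ with $0\le m<s$ and $i'+mr\equiv i\pmod s$. By~\eqref{eq:chain}, $(m+1)k+z\equiv0\pmod n$ for some $z\in[0,e]$. So $m+1=s$ by~\eqref{eq:nosplit}, and $i'\equiv i+r\pmod s$. Thus $n$ divides $y_{i+r}-y_{i'}$, which lies in $[0,e]$ by~\eqref{eq:chain}. So $y_{i'}=y_{i+r}$, and $i'=i+r$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Suppose that~\eqref{eq:small} holds, and that $(jn\bmod k)>e$ for $0<j<r$. If an $(s,k,r)$-clash-free permutation of $\Z_n$ exists, then $d_sd_k$ divides $n$.
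\end{theorem}

\begin{proof}
Each orbit of $H$ on $P$ meets each strip in exactly one dot, so each strip orders these orbits by height. We claim that the order is the same for all strips.

When a strip moves one column to the right, the dots in its first column are replaced by their images under $H$. So one class of heights $y+n\Z$ is replaced by $y-b+n\Z$, where $|b|\le e<k$. Let $y'$ be any integer between $y$ and $y-b$. The arc $y'+[0,k)$ lies in the union of the arcs $y+[0,k)$ and $y-b+[0,k)$. Hence replacing $y+n\Z$ by $y'+n\Z$ also gives an admissible sequence. By Lemma~\ref{lem:admissible} this sequence has no repeated term. So the moving heights pass none of the others, and our claim follows.

Number the orbits of $H$ by consecutive integers in this order, and let $\lambda(p)$ be the number of the orbit containing $p$. Translation by $(0,n)$ adds $s$ to $\lambda$. Translation by $(n,0)$ permutes the orbits and preserves their order, so it adds a constant. Finally, $p$ and $Vp$ lie in a common strip since $e<s$, and their heights differ by $k$. So $\lambda(Vp)=\lambda(p)+r$ by Lemma~\ref{lem:admissible}. Thus $\lambda$ is a labelling. As $\gcd(r,s)=1$, Lemma~\ref{lem:label} completes the proof.
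\end{proof}

Theorem~\ref{thm:main}(ii) follows on applying Theorem~\ref{thm:rigid} to $\pi$ or to $\pi^{-1}$.

\begin{corollary}
For every $r$, the lower bound in~\eqref{eq:two} is attained for infinitely many pairs $(n,k)$.
\end{corollary}

\begin{proof}
Let $q$ be a prime that does not divide $r$, and choose large $u$ and $v$ with $quv\equiv-1\pmod r$. Put $k=qv$ and $n=q(quv+1)/r$, so $s=qu$ and $e=q$. Then $\gcd(r,s)=1$ and $(r-1)e<k$. Since $q^2$ divides $d_sd_k$ but not $n$, the triple is not good. Now apply Corollary~\ref{cor:families}(a).
\end{proof}

\section{Explicit constructions of $(s,k,r)$-clash-free permutations}\label{sec:construction}

In this section we assume only that $1\le s,k<n$ and that $e=rn-sk$ is positive. The permutation in our first theorem is, up to indexing, the one constructed by Blackburn~\cite{B}. We include a proof because we also need it in the boundary cases.

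\begin{theorem}\label{thm:large}
If $e\ge\min\{s,k,n-s,n-k\}$, then an $(s,k,r)$-clash-free permutation of $\Z_n$ exists.
\end{theorem}

\begin{proof}
If a window contains $t$ dots, then the complementary columns and rows meet in $t+n-s-k$ dots. So being $(s,k,r)$-clash-free is the same as being $(n-s,\,n-k,\,r+n-s-k)$-clash-free, and both sets of parameters have the same value of $e$. Using this symmetry and inversion, we may assume that $e\ge s$. That is, $sK\le rn$, where $K=k+1$. If $K=n$ then $s\le r$ and every permutation will do, so assume that $K<n$.

Let $d=\gcd(n,K)$ and $\ell=n/d\ge2$. Define $\theta:\Z\to\Z$, of period $n$, by
\[
\theta(x)=\begin{cases}\lfloor x/(\ell-1)\rfloor&\text{if }0\le x<n-d,\\ n-1-x&\text{if }n-d\le x<n,\end{cases}
\]
and put $\pi(x)=Kx+\theta(x)$. For $0\le i<d$, the $x\in[0,n)$ with $\theta(x)=i$ form a complete set of residues modulo $\ell$. So $\pi$ induces a permutation of $\Z_n$.

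Each increment of $\theta$ is $0$ or $\pm1$. Hence the integer intervals $\pi(x)+[0,k)$ are disjoint, and any $t$ consecutive ones lie in an interval of $tK-1+\Delta$ integers, where $\Delta$ has the form $\theta(x+t-1)-\theta(x)$.

If $sK<rn$ then $sK\le rn-d$. Taking $t=s$ gives an interval of at most $rn$ integers, so no residue is covered more than $r$ times. If $sK=rn$ then $\ell$ divides $s$, and we take $t=\ell$. The positive increments of $\theta$ are at least $\ell-1$ apart, so $\Delta\le1$. Thus $\ell$ consecutive intervals cover each residue at most $\ell K/n$ times, and $s$ of them cover it at most $sK/n=r$ times.
\end{proof}

Our second construction interleaves a rising progression with a falling one, in the manner of Walecki's zigzag paths (see~\cite{A}). The two progressions fill a coset of $\langle k\rangle$ between them, and move to another coset when they meet. The move creates an overlap in one progression and a gap in the other, and these cancel.

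\begin{theorem}\label{thm:zigzag}
Let $h=\gcd(n,s,k)$. Suppose that there are integers $\gamma$ and $\mu$ with
\[
0<\gamma<h\quad\text{and}\quad 0<\mu n-\gamma sk/h<e .
\]
Then an $(s,k,r)$-clash-free permutation of $\Z_n$ exists. In particular, one exists if $\gcd(r,n,s,k)>1$.
\end{theorem}

\begin{proof}
The last statement follows from the first: if $c=\gcd(r,n,s,k)>1$, take $\gamma=h/c$ and $\mu=r/c$, so that $\mu n-\gamma sk/h=e/c$.

Write $z=\mu n-\gamma sk/h$ and $N=n/d_k$. Both $z$ and $e-z$ are positive multiples of $d_k$. Call an integer $x$ \emph{rising} if $(x\bmod h)<\gamma$. Define $u:\Z\to\Z$ by $u(0)=0$, with $u(x+1)=u(x)+1$ if $x$ is rising and $u(x+1)=u(x)$ otherwise. Put $v(x)=x-u(x)$ and
\[
\theta(x)=\lfloor x/N\rfloor\bmod d_k,\qquad F(x)=\theta(x)+ku(x),\qquad G(x)=\theta(x)-kv(x).
\]
We define $\pi(x)=F(x)$ if $x$ is rising, and $\pi(x)=G(x)-k$ otherwise. Adding $n$ to $x$ changes $u(x)$ and $v(x)$ by multiples of $n/h$, and $h$ divides $k$. So $\pi$ induces a map $\Z_n\to\Z_n$.

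We first check that this map is a permutation. Let $0\le j<d_k$. On the block $jN\le x<(j+1)N$, the values of $\pi$ are $j+kt$, where $t$ runs upwards from $u(jN)$ at the rising positions, and downwards from $-v(jN)-1$ at the others. As $u(jN)\equiv-v(jN)\pmod N$, these $N$ values of $t$ are distinct modulo $N$. So the block is mapped onto the coset $j+\langle k\rangle$ of $\Z_n$, as required.

For integers $i\le i'$, let $I(i,i')$ be the function on $\Z_n$ that counts the elements of $[i,i')$ in each residue class, and put $I(i',i)=-I(i,i')$. Then $I(i,i')+I(i',i'')=I(i,i'')$ for all $i,i',i''$. We claim that
\begin{equation}\label{eq:telescope}
I\big(\pi(x),\pi(x)+k\big)=I\big(F(x),F(x+1)\big)+I\big(G(x+1),G(x)\big).
\end{equation}
Let $\Delta=\theta(x+1)-\theta(x)$. The right side of~\eqref{eq:telescope} exceeds the left by
\[
I\big(F(x+1)-\Delta,F(x+1)\big)-I\big(G(x+1)-\Delta,G(x+1)\big).
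\]
This vanishes if $\Delta=0$. If $\Delta\ne0$ then $N$ divides $x+1$, so $n$ divides $F(x+1)-G(x+1)=k(x+1)$, and it vanishes again. Our claim follows.

Summing~\eqref{eq:telescope} over the positions $x,\dots,x+s-1$ gives
\[
I\big(F(x),F(x+s)\big)+I\big(G(x+s),G(x)\big).
\]
Exactly $\gamma s/h$ of these positions are rising. Writing $\Delta'=\theta(x+s)-\theta(x)$, and noting that $|\Delta'|<d_k$, we obtain
\begin{align*}
F(x+s)-F(x)&=\mu n-z+\Delta'\le\mu n,\\
G(x)-G(x+s)&=(r-\mu)n-(e-z)-\Delta'\le(r-\mu)n .
\end{align*}
So the sum is everywhere at most $\mu+(r-\mu)=r$, and $\pi$ is $(s,k,r)$-clash-free.
\end{proof}

Our third construction superimposes $r$ copies of the planar packing used in~\cite[Section~3]{BE}.

\begin{theorem}\label{thm:lattice}
If $d_sd_k$ divides $n$, then an $(s,k,r)$-clash-free permutation of $\Z_n$ exists.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:zigzag} we may assume that $\gcd(r,n,s,k)=1$. Since $d_sd_k$ divides $e$, we can write $e=ab$ with $a=d_k$ and $d_s\mid b$. The lattice $\Lambda_0$ generated by $(s,-b)$ and $(a,k)$ has index $sk+ab=rn$ in $\Z^2$. The index of $\Lambda=\Lambda_0+n\Z^2$ is the greatest common divisor of the determinants of pairs of generators, namely $n\gcd(r,n,s,k,a,b)=n$. So $\Lambda/n\Z^2$ has $n$ elements, and $\Lambda$ is a union of $r$ cosets of $\Lambda_0$.

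We perturb these points. Assign distinct numbers in $[0,1)$ to the cosets of $\langle(s,-b)\rangle$ in $\Lambda/n\Z^2$, and add to the first coordinate of each point the number assigned to its coset. Perturb the second coordinates in the same way, using the cosets of $\langle(a,k)\rangle$.

As $d_s$ divides $b$, the element $(s,-b)$ has order $n/d_s$, which is also the order of $s$ in $\Z_n$. So the $n$ perturbed first coordinates are distinct in $\R/n\Z$, and they form a set that is invariant under adding $s$. The number of them in a half-open interval of length $s$ does not change as the interval slides, and so it equals its average, $s$. Likewise the second coordinates are distinct, and every half-open interval of length $k$ contains $k$ of them.

Replacing each coordinate by its rank now gives a permutation of $\Z_n$, whose windows correspond to half-open $s\times k$ boxes. It suffices to show that such a box contains at most one perturbed point from each coset of $\Lambda_0$. Two points of a coset, suitably ordered, differ by $i(s,-b)+j(a,k)$, where either $i\ge1$ and $j\ge0$, or $i\le0$ and $j\ge1$. In the first case their perturbed first coordinates differ by exactly $is$ if $j=0$, and by more than $s+a-1\ge s$ if $j\ge1$. In the second case their perturbed second coordinates differ by at least $k$, in the same way.
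\end{proof}

Theorems~\ref{thm:large}, \ref{thm:zigzag} and~\ref{thm:lattice} prove Theorem~\ref{thm:main}(i). The next corollary proves Theorem~\ref{thm:main}(iv); its smallest instance is $\sigma(120,36,11)=36$.

\begin{corollary}
Let $u,v\ge3$, and put $r=uv+2$, $n=r^2-1$ and $k=(r+1)v$. Then $(n,k,r)$ is not good, but $\sigma(n,k,r)=\lfloor(rn-1)/k\rfloor$.
\end{corollary}

\begin{proof}
Here $s=(r+1)u$ and $e=2(r+1)$, so~\eqref{eq:small} holds. Since $n=(r+1)(uv+1)$, we have $d_s=d_k=\gcd(n,s,k)=r+1$. So $d_sd_k>n$ and $\gcd(r,n,s,k)=1$, and the triple is not good. But $n-sk/(r+1)=r+1$ lies strictly between $0$ and $e$, so Theorem~\ref{thm:zigzag} applies with $\gamma=\mu=1$.
\end{proof}

\section{More structure theory: large rectangles}\label{sec:more}

Theorem~\ref{thm:main}(iii) follows from Lemma~\ref{lem:label} and the next result.

\begin{theorem}\label{thm:limit}
For all positive integers $r$ and $e$ there is a constant $C$ with the following property. If $rn=sk+e$, $\min\{s,k\}\ge C$ and $\gcd(r,n,s,k)=1$, then~\eqref{eq:small} holds and every $(s,k,r)$-clash-free permutation of $\Z_n$ has a labelling.
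\end{theorem}

The idea is to take a limit of counterexamples, recording the position of each dot and its phases relative to a grid of rectangles. We show that the limit is linear, and read off a labelling from it.

Fix $r$ and $e$. Condition~\eqref{eq:small} certainly holds for large $s$ and $k$. Suppose that there is a sequence of permutations with no labelling, for which $s,k\to\infty$ and $\gcd(r,n,s,k)=1$. We may assume that $s$ and $k$ are constant modulo $r$. All asymptotic notation refers to this sequence, and we keep the notation of Section~\ref{sec:structure}. Let $\T=\R/\Z$, give $\T^4$ the coordinates $(X,Y,\phi,\psi)$, and define a homomorphism $\iota:\Z^2\to\T^4$ by
\[
\iota(x,y)=\frac1{rn}(x,\,y,\,kx,\,sy).
\]
Since $sk\equiv-e\pmod{rn}$, we have
\begin{equation}\label{eq:steps}
\begin{split}
\iota(Hp)-\iota(p)&=\frac{s}{rn}\big((1,0,0,-b(p))+O(1/s)\big),\\
\iota(Vp)-\iota(p)&=\frac{k}{rn}\big((0,1,a(p),0)+O(1/k)\big).
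\end{split}
\end{equation}

Passing to a subsequence, we may assume that $\iota(P)$ converges in the Hausdorff metric to a compact set $Z$. We may also assume that the measures
\[
\sum_p\delta_{\iota(p)},\qquad\sum_p a(p)\delta_{\iota(p)},\qquad\sum_p b(p)\delta_{\iota(p)},\qquad\sum_z f(z)\delta_{\iota(z)},
\]
each divided by $r^2n$, converge weakly. Here $p$ runs over dots and $z$ over cells, both modulo $rn\Z^2$. We write the four limits as $\nu$, $A\nu$, $B\nu$ and $\omega$, where $A$ and $B$ are Borel functions with $|A|,|B|\le e$. Then $\nu$ is a probability measure on $Z$, and $\omega\ge0$. The $X$- and $Y$-marginals of $\nu$ are Lebesgue measure, and those of $\omega$ are $e$ times Lebesgue measure. Let $Z_1$ and $Z_2$ be the projections of $Z$ to the $(X,\psi)$-torus and the $(Y,\phi)$-torus.

\begin{lemma}\label{lem:fibres}
At most $r$ points of $Z$ lie over each $(X,Y)$. At most $r$ points of $Z_1$ lie over each $X$, and $Z_1$ is covered by countably many graphs $\psi=F(X)$ of Lipschitz functions on intervals. The same holds for $Z_2$, with $(Y,\phi)$ in place of $(X,\psi)$.
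\end{lemma}

\begin{proof}
Suppose that distinct points $z_0,\dots,z_r\in Z$ lie over the same $(X,Y)$. Choose dots $p_i$, within distance $o(n)$ of one another, with $\iota(p_i)\to z_i$. Attach to each dot $(x,y)$ the real vector $(kx,sy)/(rn)$. The vectors of the $p_i$ differ by $(o(k),o(s))$. The map $H$ adds $(1,0)+O(1/k)$ to the vector, and $V$ adds $(0,1)+O(1/s)$.

Fix a unit square whose boundary, modulo $1$, avoids the $(\phi,\psi)$-coordinates of every $z_i$. Using $o(k)$ steps of $H^{\pm1}$ and $o(s)$ steps of $V^{\pm1}$, we can move all the vectors into one integer translate of this square, while changing them by only $o(1)$ modulo $1$. We obtain $r+1$ distinct dots whose vectors lie in a unit square and stay away from its boundary. As $rn/k=s+o(1)$ and $rn/s=k+o(1)$, these dots eventually lie in one window. This contradiction proves the first statement.

Apply the Arzel\`a--Ascoli theorem to the orbits of $H$ and $V$, using~\eqref{eq:steps}. We find that through each $z\in Z$ there are curves $z+(t,0,0,F(t))$ and $z+(0,t,\tilde F(t),0)$ in $Z$, defined for $t\in\R$, where $F$ and $\tilde F$ are $e$-Lipschitz and vanish at $0$. The curves of the second kind show that each point of $Z_1$ is the image of a point of $Z$ with $Y=0$. So at most $r$ points of $Z_1$ lie over each $X$.

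Through each of the countably many points of $Z_1$ with $X$ rational, choose the projection of a curve of the first kind, restricted to $|t|<1/2$. Given $(X_0,\psi_0)\in Z_1$, follow a curve of the first kind to a rational $X$ at distance $\varepsilon$, and return along the chosen curve. We reach a point of $Z_1$ over $X_0$ within $2e\varepsilon$ of $\psi_0$. For small $\varepsilon$ it must be $(X_0,\psi_0)$ itself, so the chosen graphs cover $Z_1$. The argument for $Z_2$ is the same.
\end{proof}

\begin{lemma}\label{lem:equations}
For every smooth function $g$ on $\T^4$,
\begin{gather}
\int(g_X-Bg_\psi)\,d\nu=0,\qquad\int(g_Y+Ag_\phi)\,d\nu=0,\label{eq:transport}\\
\int g_{\phi\psi}\,d\omega=-\int g_{XY}\,d\nu .\label{eq:mixed}
\end{gather}
The first integrand in~\eqref{eq:transport} may be multiplied by any bounded Borel function of $(Y,\phi)$, and the second by any bounded Borel function of $(X,\psi)$. Finally, $\omega$ and $e\nu$ have the same projection to the $(X,\psi)$-torus, and the same projection to the $(Y,\phi)$-torus.
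\end{lemma}

\begin{proof}
Put $G=g\circ\iota$. The sums $\sum_p(G(Hp)-G(p))$ and $\sum_p(G(Vp)-G(p))$ vanish, and Taylor expansion using~\eqref{eq:steps} gives~\eqref{eq:transport}. Multiplying $g$ by smooth functions of $(Y,\phi)$ shows that the signed measure $(g_X-Bg_\psi)\nu$ projects to zero on the $(Y,\phi)$-torus. This and its mirror image give the statement about multipliers.

Let $\Delta_x$ and $\Delta_y$ be the unit forward difference operators. Telescoping over each rectangle gives
\[
\sum_z f(z)\,\Delta_x\Delta_yG(z)=-\sum_p\big(G(p+(s,k))-G(p+(s,0))-G(p+(0,k))+G(p)\big).
\]
After division by $sk/(rn)^2$, the mixed difference on the left is $g_{\phi\psi}(\iota(z))+o(1)$, and the one on the right is $g_{XY}(\iota(p))+o(1)$. This proves~\eqref{eq:mixed}.

Now let $g$ depend only on $(X,\psi)$. We have
\[
\sum_z f(z)\,\Delta_yG(z)=-\sum_p\sum_{i=0}^{s-1}\big(G(p+(i,k))-G(p+(i,0))\big).
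\]
The difference on the left is $\frac{s}{rn}(g_\psi(\iota(z))+o(1))$, and each difference on the right is $-\frac{e}{rn}(g_\psi(\iota(p))+o(1))$. So $\int g_\psi\,d\omega=e\int g_\psi\,d\nu$. Every smooth function of $(X,\psi)$ is the sum of some $g_\psi$ and a function of $X$, and the $X$-marginals of $\omega$ and $e\nu$ agree. So their projections to the $(X,\psi)$-torus agree. The other projection is handled in the same way.
\end{proof}

The last step of the next proof is modelled on the uniqueness of matrix scaling~\cite{S}.

\begin{lemma}\label{lem:product}
Up to $\nu$-null sets, $B$ is a function of $(X,\psi)$, $A$ is a function of $(Y,\phi)$, and $AB=e$.
\end{lemma}

\begin{proof}
Let $\psi=F(X)$ be one of the graphs in Lemma~\ref{lem:fibres}. Let $g$ be smooth and supported over the domain of $F$, and let $\chi$ be a smooth function on $\T$. We may use $g\cdot\chi(\psi-F(X))$ as a test function in~\eqref{eq:transport}: this follows by mollifying $F$, since the $X$-marginal of $\nu$ is Lebesgue measure. So
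\[
\int\big((g_X-Bg_\psi)\chi-g\,(F'+B)\chi'\big)\,d\nu=0 .
\]
Let $\chi\to0$ uniformly, while $\chi'$ stays bounded and tends pointwise to the indicator function of $\{0\}$. We find that $B=-F'(X)$ almost everywhere on the set where $\psi=F(X)$. Countably many such graphs cover $Z_1$, so $B$ is a function of $(X,\psi)$. Similarly, $A$ is a function of $(Y,\phi)$.

Next we show that $\omega=AB\nu$. By Lemma~\ref{lem:equations}, with $A$ as a multiplier in the last step,
\[
\int g_{\phi\psi}\,d\omega=-\int g_{XY}\,d\nu=\int Ag_{X\phi}\,d\nu=\int ABg_{\phi\psi}\,d\nu .
\]
By the last statement of Lemma~\ref{lem:equations}, the signed measure $\omega-AB\nu$ is carried by the set where $(X,\psi)\in Z_1$ and $(Y,\phi)\in Z_2$. This set has finite fibres over $(X,Y)$. Disintegrate the measure over $(X,Y)$, and take $g$ to be a product of a function of $(X,Y)$ and a function of $(\phi,\psi)$. We see that almost every fibre measure is finitely supported and annihilates all functions of the form $g_{\phi\psi}$ on $\T^2$. Such functions take arbitrary values on a finite set. So the fibre measures vanish, and $\omega=AB\nu$.

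In particular $AB\ge0$, and
\begin{equation}\label{eq:conditional}
\int AB\,\theta\,d\nu=e\int\theta\,d\nu
\end{equation}
whenever $\theta$ is a bounded Borel function of $(X,\psi)$ or of $(Y,\phi)$. Taking $\theta$ to be the indicator function of $\{|B|<1\}$, and recalling that $|A|\le e$, we see that $|B|\ge1$ almost everywhere. Put $M=\int|A|\,d\nu=\int AB/|B|\,d\nu$. Taking $\theta=|A|$ and $\theta=1/|B|$ in~\eqref{eq:conditional} gives
\[
\int\frac{(AB-e)^2}{|B|}\,d\nu=\int AB\,|A|\,d\nu-2eM+e^2\int\frac{d\nu}{|B|}=eM-2eM+eM=0 .
\]
So $AB=e$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\beta$ lie in the essential range of $B$, and put $\alpha=e/\beta$. By Lemma~\ref{lem:product}, the indicator function of $\{|B-\beta|<\varepsilon\}$ is both a function of $(X,\psi)$ and a function of $(Y,\phi)$. So the normalised restriction of $\nu$ to this set satisfies both equations in~\eqref{eq:transport}. Taking a weak limit as $\varepsilon\to0$, we obtain a probability measure on $Z$ that satisfies~\eqref{eq:transport} with the constants $\alpha$ and $\beta$ in place of $A$ and $B$. This measure is invariant under the subgroup
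\[
\Pi=\{(t,\,t',\,\alpha t',\,-\beta t):t,t'\in\R\}
\]
of $\T^4$. Hence $Z$ contains a coset $z_0+\Pi$.

The set $Z$ is invariant under translation by $\iota(n,0)=(1,0,k,0)/r$ and by $\iota(0,n)=(0,1,0,s)/r$. Subtracting elements of $\Pi$ from these vectors, we find that $Z\supseteq z_0+\Pi+\Gamma$, where $\Gamma$ is the subgroup of the $(\phi,\psi)$-torus generated by
\[
(k,\beta)/r\quad\text{and}\quad(-\alpha,s)/r .
\]
By Lemma~\ref{lem:fibres}, $\Gamma$ is finite, of order $\mu\le r$ say. Its preimage in $\R^2$ is a lattice of covolume $1/\mu$ that contains $\Z^2$. Among the determinants of pairs of vectors in this lattice are
\[
k/r,\qquad s/r\qquad\text{and}\qquad(sk+\alpha\beta)/r^2=n/r,
\]
where $n$, $s$ and $k$ come from any one term of our sequence. These determinants are multiples of $1/\mu$, so $r$ divides $\mu k$, $\mu s$ and $\mu n$. Since $\gcd(r,n,s,k)=1$, we conclude that $\mu=r$.

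It follows that $r\Gamma=0$, so $\beta$ is an integer. Moreover $Z=z_0+\Pi+\Gamma$, because the right side already has $r$ points over each $(X,Y)$. The character $r(\psi+\beta X)$ vanishes on $\Pi+\Gamma$, so it takes a constant value $c$ modulo $1$ on $Z$. Thus, far enough along our sequence,
\[
L(x,y)=(sy+\beta x)/n-c
\]
lies within $1/10$ of an integer at every dot $(x,y)$. Let $\lambda(p)$ be the integer nearest to $L(p)$. Translation by $(n,0)$ adds $\beta$ to $L$, and translation by $(0,n)$ adds $s$. Also, uniformly in $p$,
\[
L(Hp)-L(p)=\frac{s(\beta-b(p))}{n}=o(1),\qquad L(Vp)-L(p)=\frac{sk+\beta a(p)}{n}=r+o(1).
\]
So $\lambda$ is eventually a labelling. This contradiction proves Theorem~\ref{thm:limit}, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
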